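# A short proof of Snowden's theorem on fast-growing tensor categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Snowden showed that linearizing a semisimple pre-Tannakian category over a finite field gives semisimple pre-Tannakian categories in characteristic 0, and used this to obtain very fast growth. His proof rests on the theorems of Kovács and Kuhn on monoids of matrices over a finite field. We replace these by a single congruence, obtained by rotating words cyclically. The resulting proof uses only textbook algebra.

## 1. Introduction

### The theorems

A category over a field $K$ is *pre-Tannakian* if it is a $K$-linear abelian rigid symmetric monoidal category with bilinear tensor product, finite-dimensional Hom spaces, objects of finite length, and $\operatorname{End}(\mathbf 1)=K$. We write $\mathcal A^\sharp$ for the additive–Karoubi envelope of a linear category $\mathcal A$.

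Fix an algebraically closed field $k$ of characteristic 0 and a finite field $\mathbf F$ with $q$ elements. The *linearization* $k[\mathcal E]$ of a category $\mathcal E$ has an object $[X]$ for each object $X$ of $\mathcal E$. The space $\operatorname{Hom}([X],[Y])$ has a $k$-basis of symbols $[f]$, for $f\colon X\to Y$, and $[f][g]=[fg]$. A tensor product on $\mathcal E$ induces one on $k[\mathcal E]^\sharp$, with $[X]\otimes[Y]=[X\otimes Y]$.

If $\mathcal E$ is $\mathbf F$-linear, the algebra $k[\mathbf F]$ of the multiplicative monoid of $\mathbf F$ acts on morphisms by $[a][f]=[af]$. For a character $\chi\colon\mathbf F^\times\to k^\times$, put
$$e=e_\chi=\frac1{q-1}\sum_{a\in\mathbf F^\times}\chi(a)^{-1}\bigl([a]-[0]\bigr).$$
Then $[0]e=0$ and $[a]e=\chi(a)e$ for $a\neq0$, so $e^2=e$. Let $k[\mathcal E]^\sharp_\chi$ be the full subcategory of $k[\mathcal E]^\sharp$ on the objects where $e$ acts as the identity.

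The two main results of [Sn] are Theorems 1.4 and 1.2 there. We state them as follows.

**Theorem A.** *Let $\mathcal E$ be a semisimple pre-Tannakian category over $\mathbf F$. For every $\chi$, the category $k[\mathcal E]^\sharp_\chi$ is semisimple and pre-Tannakian over $k$. Moreover, for $X\in\mathcal E$,*
$$\dim_k\operatorname{End}(e[X])=\frac{q^d-1}{q-1},\qquad d=\dim_{\mathbf F}\operatorname{End}(X).\tag{1}$$

**Theorem B.** *There is a semisimple pre-Tannakian category over $k$ with an object $Y$ such that the length $\varphi_Y(n)$ of $Y^{\otimes n}$ satisfies*
$$\log\log\varphi_Y(n)=2n\log n+O(n).$$
*In particular, $\varphi_Y(n)\ge\exp(\exp(n\log n))$ for large $n$.*

### Previous proofs

The difficulty in Theorem A is the semisimplicity of the monoid algebra $k[\mathrm M_n(\mathbf F)]$, which was announced by Faddeev in 1976.

- Okniński and Putcha [OP] proved it using Harish-Chandra theory.
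- Kovács [Ko] proved it by showing that each ideal spanned by matrices of bounded rank has a unit. Harman, Snowden and Zelingher [HSZ] later found a formula for these units.
- Kuhn [Ku] deduced from Kovács's theorem that the category of functors from finite-dimensional $\mathbf F$-spaces to $k$-spaces is semisimple. Gaujal gave a functorial proof of Kuhn's theorem; see the introduction of [DG].
- The simplest earlier proof that I know is Steinberg's [St]. He shows by Fourier analysis that $k[\mathrm M_n(\mathbf F)]$ is a Frobenius algebra, and then uses the ideal structure of the monoid to deduce Kovács's theorem.

Snowden derives Theorem A from Kuhn's theorem, using isotypic decompositions and Segre products of generalized matrix algebras. He obtains Theorem B by applying Theorem A to the Delannoy category of [HS, HSS].

### What is new

The new contribution is the proof of Theorem A in §§2–3. As in [St], we use the linear form given by an additive character of the trace. The key observation is that *this form vanishes on nilpotent elements, by a congruence modulo primes*. Its nondegeneracy then gives semisimplicity at once.

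This removes all the monoid theory. The proof uses no rank filtration, no induction on the size of the matrices, no functor categories, and no representation theory of groups, not even Maschke's theorem. The remark that $[X]$ is a retract of $[X\oplus Y]$ replaces the Segre products. We do not recover the explicit decompositions of Kovács and Kuhn, which Theorems A and B do not need.

The tools are classical. Congruences of this kind are standard for group rings [Pa, Chapter 2]. Harman and Snowden [HS] likewise use positive characteristic to show that nilpotents have trace zero in their oligomorphic categories. In §4 we give a direct version of their construction of the Delannoy category, so that the proof of Theorem B is also self-contained. No novelty is claimed for that construction.

## 2. The monoid algebra of a finite semisimple ring

For a ring $R$, we write $k[R]$ for the algebra of its multiplicative monoid.

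**Proposition 1.** *If $R$ is a finite semisimple ring, then $k[R]$ is semisimple.*

*Proof.* In characteristic 0, semisimplicity of a finite-dimensional algebra is preserved by extension of scalars. So it suffices to treat $\mathbb Q[R]$.

By Wedderburn's theorems, $R=\prod_i\mathrm M_{n_i}(\mathbf F_i)$ for finite fields $\mathbf F_i$. Choose nontrivial additive characters $\psi_i\colon\mathbf F_i\to\mathbb C^\times$, and put
$$\theta(a)=\prod_i\psi_i(\operatorname{tr}a_i)\qquad\text{for }a=(a_i)\in R.$$
The values of $\theta$ lie in $\mathbb Z[\zeta]$ for some root of unity $\zeta$. Let $N\ge 1$ be a common multiple of the multiplicative orders of all nonzero eigenvalues of all the matrices $a_i$, for $a\in R$. Then:

1. $\theta(ab)=\theta(ba)$.
2. $\theta(a^L)=\theta(a)$ for positive $L\equiv1\pmod N$, because $a_i^L$ and $a_i$ have the same eigenvalues, with multiplicity.
3. The additive characters $b\mapsto\theta(ab)$ of $R$ are distinct for distinct $a$. Indeed, if $a_i\ne0$, then $b_i\mapsto\operatorname{tr}(a_ib_i)$ maps onto $\mathbf F_i$, so only $a=0$ gives the trivial character.

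For $x=\sum_a c_a[a]\in\mathbb Z[R]$, put $\lambda(x)=\sum_a c_a\theta(a)$. We claim that *$\lambda(x)=0$ if $x$ is nilpotent.*

Let $\ell$ be a prime not dividing $N$. Choose a power $L$ of $\ell$ such that $L\equiv1\pmod N$ and $x^L=0$. Then
$$0=\lambda(x^L)=\sum_{(w_1,\dots,w_L)\in R^L}c_{w_1}\cdots c_{w_L}\,\theta(w_1\cdots w_L).$$
By property 1, the summand is unchanged by cyclic rotation of the word $(w_1,\dots,w_L)$. The orbit of a nonconstant word has size divisible by $\ell$. So only constant words contribute modulo $\ell$, and property 2 and Fermat's little theorem give
$$0\equiv\sum_a c_a^L\,\theta(a^L)\equiv\sum_a c_a\theta(a)=\lambda(x)\pmod{\ell\,\mathbb Z[\zeta]}.$$
Thus $\lambda(x)$ is divisible by infinitely many primes in the free abelian group $\mathbb Z[\zeta]$. This proves the claim.

Now let $x=\sum_a c_a[a]$ lie in the Jacobson radical of $\mathbb Q[R]$. After scaling, we may assume that all $c_a$ are integers. For every $b\in R$, the element $x[b]$ lies in the radical and is therefore nilpotent. Hence
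$$\sum_a c_a\theta(ab)=\lambda(x[b])=0\qquad\text{for all }b\in R.$$
Distinct characters are linearly independent, so $x=0$ by property 3. ∎

*Remark.* Property 2 is what separates semisimplicity from the Frobenius property. For $R=\mathbb Z/4$, the character $\theta(a)=(\sqrt{-1})^a$ has properties 1 and 3, so $k[R]$ is Frobenius. But its radical contains $[2]-[0]$.

## 3. Proof of Theorem A

We pass from algebras to categories by a standard formal argument.

**Lemma 2.** *Let $\mathcal A$ be a linear category over a field. Suppose its endomorphism algebras are finite-dimensional and semisimple, and any two objects are retracts of a common object. Then $\mathcal A^\sharp$ is semisimple abelian, with finite-dimensional Hom spaces and objects of finite length.*

*Proof.* Any two objects $U,V$ of $\mathcal A^\sharp$ are summands of finite sums of copies of a single object $Z$ of $\mathcal A$. The functor $\operatorname{Hom}(Z,-)$ identifies the full subcategory of all such summands with the category of finitely generated projective right $\operatorname{End}(Z)$-modules. Since $\operatorname{End}(Z)$ is semisimple, these are all the finite-dimensional modules.

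So $\operatorname{Hom}(U,V)$ is finite-dimensional, and every morphism $U\to V$ is isomorphic to one of the form
$$\mathrm{id}\oplus0\colon I\oplus U'\to I\oplus V'.$$
In any additive category, such a morphism has kernel $U'$, cokernel $V'$, and image and coimage $I$. Hence $\mathcal A^\sharp$ is abelian and every monomorphism splits. A direct sum decomposition of $U$ has at most $\dim\operatorname{End}(U)$ nonzero terms, so $U$ is a finite sum of simple objects. ∎

*Proof of Theorem A.* Put $\mathcal C=k[\mathcal E]^\sharp_\chi$.

**Semisimplicity.** For $X\in\mathcal E$, the ring $\operatorname{End}(X)$ is finite and semisimple. So $\operatorname{End}([X])=k[\operatorname{End}(X)]$ is semisimple by Proposition 1. Functors preserve retracts, so $[X]$ and $[Y]$ are retracts of $[X\oplus Y]$. Thus Lemma 2 applies to $k[\mathcal E]$. Its conclusions pass to $\mathcal C$, which is a full subcategory of $k[\mathcal E]^\sharp$ closed under sums and summands.

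**Tensor structure.** Monoidal functors preserve duals, so each $[X]$ has a dual. Duals pass to sums and summands, so $k[\mathcal E]^\sharp$ is rigid. Composition and tensor product in this category are $k[\mathbf F]$-bilinear, which gives
$$eU\otimes V=e(U\otimes V)=U\otimes eV.$$
Therefore $\mathcal C$ is closed under $\otimes$ and has unit $e[\mathbf 1]$, and $U\mapsto eU$ is a symmetric monoidal functor onto $\mathcal C$. Hence $\mathcal C$ is rigid.

**Endomorphisms.** The space $\operatorname{End}(e[X])=e\cdot k[\operatorname{End}(X)]$ is spanned by the elements $e[f]$. We have $e[0]=0$ and $e[af]=\chi(a)e[f]$ for $a\in\mathbf F^\times$. So it is enough to take one nonzero $f$ from each line of $\operatorname{End}(X)$. The resulting elements are linearly independent, since $[f]$ occurs in $e[f]$ and in none of the others. Counting lines gives (1). Taking $X=\mathbf 1$ gives $\operatorname{End}(e[\mathbf 1])=k$. ∎

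## 4. Proof of Theorem B

We construct the Delannoy category over $\mathbf F$, following the ideas of [HS], and apply Theorem A to it. Let $p$ be the characteristic of $\mathbf F$.

### Integration

Tuples $x,y\in\mathbb R^m$ have the same *type* if $x_i<x_j\iff y_i<y_j$ for all $i,j$. Let $b_m$ be the number of types. Distinct permutations of $(1,\dots,m)$ have distinct types, and every type occurs in $\{1,\dots,m\}^m$. So
$$m!\le b_m\le m^m.\tag{2}$$
Write $|t|$ for the number of distinct entries of a tuple or type $t$. Call a function $\mathbb R^m\to\mathbf F$ *invariant* if it depends only on the type.

Suppose $f\colon\mathbb R\to\mathbf F$ is constant on each of the open intervals cut out by a finite set $S$. Its *Euler integral* $\int f$ is the sum of its values at the points of $S$, minus the sum of its values on the $\#S+1$ intervals. Adding a point to $S$ replaces a term $-c$ by $-c+c-c$. So the integral is independent of $S$, and it is linear in $f$.

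For an invariant function $f$ on $\mathbb R^m\times\mathbb R^n$, iterated integration gives
$$\int_{\mathbb R^n}f(x,y)\,dy=\sum_t(-1)^{|t|-|x|}f(t),\tag{3}$$
where $t$ runs over the types of $(m+n)$-tuples whose first $m$ entries have the type of $x$. For $n=1$ this is the definition, with $S$ the set of entries of $x$. The general case follows by induction, since the signs multiply. By (3), the integral is an invariant function of $x$, and it does not depend on the order of integration.

### The category

Let $\mathcal D$ have objects $X_0,X_1,\dots$. A morphism $X_n\to X_m$ is an invariant function $A(x,y)$ on $\mathbb R^m\times\mathbb R^n$. Put $X_m\otimes X_n=X_{m+n}$ and
$$(AB)(x,z)=\int A(x,y)B(y,z)\,dy,\qquad (A\otimes A')(x,x';y,y')=A(x,y)A'(x',y').$$
Changing the order of integration shows that composition is associative and compatible with $\otimes$.

Let $\delta(x,y)$ be the indicator function of $x=y$. The identity of $X_n$ is $\delta$, and the symmetry is $\delta(x,y')\delta(x',y)$. Viewed as morphisms $X_0\to X_{2n}$ and $X_{2n}\to X_0$, the function $\delta$ makes $X_n$ self-dual. As for ordinary matrices, the required identities follow from $\int\delta(x,y)f(y)\,dy=f(x)$.

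Thus $\mathcal D$ is an $\mathbf F$-linear rigid symmetric monoidal category with unit $X_0$. It satisfies $\operatorname{End}(X_0)=\mathbf F$ and $\dim\operatorname{End}(X_n)=b_{2n}$.

**Proposition 3** (Harman–Snowden). *The category $\mathcal D^\sharp$ is semisimple and pre-Tannakian over $\mathbf F$.*

*Proof.* It remains to check the hypotheses of Lemma 2. Since $\int_{\mathbb R}1=-1$, the constant functions $1$ and $-1$ make $X_0$ a retract of $X_1$. Tensoring with $X_n$ makes $X_n$ a retract of $X_{n+1}$.

For $A\in\operatorname{End}(X_n)$, put $\tau(A)=\int A(x,x)\,dx$. Then
$$\tau(A^p)=\int A(x^1,x^2)A(x^2,x^3)\cdots A(x^p,x^1)\,dx^1\cdots dx^p.$$
By (3), this is a sum over the types of $(x^1,\dots,x^p)\in(\mathbb R^n)^p$. The summand is unchanged by cyclic rotation of the $p$ blocks. In characteristic $p$, only the types fixed by rotation contribute.

In a fixed type, a strict inequality between $x^i_j$ and $x^{i+1}_j$ would hold in the same direction for every $i$ modulo $p$, which is impossible. So the fixed types are exactly those with $x^1=\dots=x^p$, and
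$$\tau(A^p)=\int A(x,x)^p\,dx=\tau(A)^p.$$
Iterating, we see that $\tau$ vanishes on nilpotent elements.

Let $A$ lie in the radical of $\operatorname{End}(X_n)$, and let $t$ be a type of $2n$-tuples. Let $B(y,x)$ be $1$ if $(x,y)$ has type $t$, and $0$ otherwise. Then $AB$ is nilpotent, so
$$0=\tau(AB)=(-1)^{|t|}A(t).$$
Hence $A=0$, and $\operatorname{End}(X_n)$ is semisimple. ∎

### Growth

Apply Theorem A to $\mathcal E=\mathcal D^\sharp$, with any $\chi$, and put $Y=e[X_1]$. Then $Y^{\otimes n}=e[X_n]$. Let $m_1,m_2,\dots$ be the multiplicities of its simple summands. Since $k$ is algebraically closed, (1) gives
$$\varphi_Y(n)=\sum_i m_i,\qquad \sum_i m_i^2=\frac{q^{b_{2n}}-1}{q-1}.$$
From $\sum m_i\le\sum m_i^2\le(\sum m_i)^2$ we obtain
$$q^{(b_{2n}-1)/2}\le\varphi_Y(n)\le q^{b_{2n}}.$$
Together with (2), this yields
$$\log\log\varphi_Y(n)=\log b_{2n}+O(1)=2n\log n+O(n),$$
which proves Theorem B. ∎

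## References

[DG] A. Djament, T. Gaujal, *Représentations génériques des groupes linéaires finis en inégale caractéristique*, arXiv:2305.02581.

[HS] N. Harman, A. Snowden, *Oligomorphic groups and tensor categories*, arXiv:2204.04526.

[HSS] N. Harman, A. Snowden, N. Snyder, *The Delannoy category*, arXiv:2211.15392.

[HSZ] N. Harman, A. Snowden, E. Zelingher, *Representations of finite matrix monoids*, arXiv:2512.02226.

[Ko] L. G. Kovács, *Semigroup algebras of the full matrix semigroup over a finite field*, Proc. Amer. Math. Soc. 116 (1992), 911–919.

[Ku] N. J. Kuhn, *Generic representation theory of finite fields in nondescribing characteristic*, Adv. Math. 272 (2015), 598–610; arXiv:1405.0318.

[OP] J. Okniński, M. S. Putcha, *Complex representations of matrix semigroups*, Trans. Amer. Math. Soc. 323 (1991), 563–581.

[Pa] D. S. Passman, *The Algebraic Structure of Group Rings*, Wiley, 1977.

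[Sn] A. Snowden, *Some fast-growing tensor categories*, arXiv preprint, May 2023.

[St] B. Steinberg, *Factoring the Dedekind–Frobenius determinant of a semigroup*, arXiv:2108.02166.
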